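# Wach modules over ramified, singular and logarithmic bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abhinandan proved that analytic prismatic $F$-crystals on a small, smooth, absolutely unramified base are equivalent to Wach modules. We prove this equivalence, for every prime $p$, over every framed $\mathbb Z_p$-flat complete intersection, with or without log structure. The coefficient ring is a $q$-divided power envelope, and is the usual one in the unramified case. Consequently Wach modules classify crystalline and semistable $\mathbb Z_p$-local systems with arbitrary ramification. We also compute absolute prismatic cohomology from the Wach module, and show that the equivalence holds modulo $p^m$ for odd $p$ but fails for $p=2$.

## 1. Introduction

Put $A=\mathbb Z_p[[\mu]]$, $q=1+\mu$, $\varphi(q)=q^p$ and $\xi=(q^p-1)/(q-1)$. Let $W$ be the Witt ring of a perfect field of characteristic $p$. Let $K/W[1/p]$ be finite and totally ramified, with uniformizer $\pi$ and Eisenstein polynomial $E$.

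### 1.1. Known results

Wach modules classify lattices in crystalline representations when $K$ is unramified [Be]. Abhinandan [A, Theorem 1.1] proved that for $R$ $p$-completely étale over a torus over $W$, they are equivalent to analytic prismatic $F$-crystals on $R$. Beyond this case, the strongest results I know are the following.

* Subfields of the cyclotomic tower are treated by Kisin–Ren [KR]. Gros–Le Stum–Quirós [GLQ] give the prismatic statement for $W[\zeta_p]$.
* For general $K$, Watanabe [W1] has a theory over a perfect coefficient ring. He shows in [W2] that the obvious imperfect cyclotomic ring does not see the ramification of $K$. In T. Liu's $(\varphi,\hat G)$-modules [LT], the group acts only after a scalar extension.
* Abhinandan–Benois [AB] treat a horizontal normal crossings divisor over $W$. They identify Wach modules with log-crystalline representations, and record that the prismatic version is not known.
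* Crystals without Frobenius are described by twisted derivations with nilpotence conditions. This is due to Morrow–Tsuji [MT] and Tsuji [T] on the relative site, and to Z. Liu [LZ] on the absolute site of complete intersections over $W[\zeta_{p^k}]$ with $p^k>2$. For odd $p$, [LZ] also gives a Galois descent, extending Bhatt–Lurie [BL, §3.8].

### 1.2. Setting

A **framed complete intersection** consists of the following data.

* A $p$-complete, $p$-torsion-free ring $P$ with elements $X_1,\dots,X_n$ such that the relative Frobenius of $\mathbb F_p[X_1,\dots,X_n]\to P/p$ is bijective.
* Elements $f_1,\dots,f_c\in P$, regular in $P/p$, such that the $X_i$ are nonzerodivisors in $R=P/(f_1,\dots,f_c)$.

Give $R$ the log structure associated with $\mathbb N^n\to R$, $\mathbf e_i\mapsto X_i$. It is trivial if the $X_i$ are units.

Small smooth and semistable $O_K$-algebras are examples (§7). So is every $p$-torsion-free complete local complete intersection with $F$-finite residue field. In that case take $P=\mathcal O[[t_1,\dots,t_k]]$ with $\mathcal O$ a Cohen ring, and take as coordinates the $1+t_i$ and lifts of a $p$-basis of the residue field.

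The cotangent complex of $\mathbb Z[X]\to P$ vanishes modulo $p$, so this map is $p$-completely formally étale. Hence $P$ has a unique Frobenius lift with $\varphi(X_i)=X_i^p$. Let $\Gamma=\mathbb Z_p^n\rtimes\mathbb Z_p^\times$, with standard elements $\gamma_i$ and $\sigma_a$ satisfying $\sigma_a\gamma_i\sigma_a^{-1}=\gamma_i^a$. By formal étaleness $\Gamma$ acts on the $\delta$-ring $P[[\mu]]$ as follows. The element $\sigma_a$ fixes $P$ and sends $q$ to $q^a$. The element $\gamma_i$ is $A$-linear, is the identity modulo $\mu\xi$, and sends $X_j$ to $q^{p\delta_{ij}}X_j$. Define
$$D'=P[[\mu]]\{f_1/\xi,\dots,f_c/\xi\}^\wedge,\qquad D=D'[x_1,\dots,x_n]/(x_i^p-X_i).$$
Here $D'$ is a prismatic envelope, and $\varphi(x_i)=x_i^p$, $\sigma_a(x_i)=x_i$, $\gamma_i(x_j)=q^{\delta_{ij}}x_j$.

The relative Frobenius identifies $P[x]/(x_i^p-X_i)$ with $P$. It therefore identifies $D$ with the $q$-divided power envelope $P[[\mu]]\{\varphi(f)/\xi\}^\wedge$ of [BS1, Lemma 16.10]. For $c=0$ this is the ring $R[[\mu]]$ used in [A] and [AB].

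**Definition.** A *Wach module* is a $D$-module $N$ with the following properties and structures.

1. $N$ is $(p,\mu)$-complete, the sequence $p,\mu$ is regular on it, and $N[1/p]$ and $N[1/\xi]$ are finite projective.
2. $\Gamma$ acts semilinearly on $N$, and trivially on $N/\mu N$.
3. There is a given $\Gamma$-equivariant isomorphism $(\varphi^*N)[1/\xi]\simeq N[1/\xi]$.

In the settings of [A] and [AB] this agrees with their definition (Lemma 7.1).

### 1.3. Results

**Theorem A.** For every prime $p$ and every framed complete intersection, evaluation on $(D,\xi)$ is an equivalence
$$\{\text{analytic log prismatic }F\text{-crystals on }R\}\ \simeq\ \{\text{Wach modules over }D\}.$$
The $F$-crystals in vector bundles correspond to the finite projective Wach modules.

The main theorem of [A] is the case where $c=0$ and $P$ is $p$-completely étale over a torus over $W$. We do not use it.

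**Corollary B.** Let $K$ have arbitrary ramification, and use the framings of §7.

1. If $R$ is $p$-completely étale over a torus over $O_K$, Wach modules are equivalent to crystalline $\mathbb Z_p$-local systems on the generic fibre.
2. If $R$ is $p$-completely étale over $O_K\langle X_1,\dots,X_k,X_{k+1}^{\pm1},\dots,X_n^{\pm1}\rangle/(X_1\cdots X_k-\pi)$, they are equivalent to semistable $\mathbb Z_p$-local systems.
3. In the setting of [AB], lattices in log-crystalline representations are equivalent to analytic log prismatic $F$-crystals.

For $R=O_K$, the Wach modules in (1) and (2) are finite free.

**Theorem C.** Let $p$ be odd and $1\le m<\infty$. Then $F$-crystals in vector bundles modulo $p^m$ are equivalent to finite projective $D'/p^m$-modules with the structures (2) and (3). The same holds over $D$ if the $X_i$ are nonzerodivisors in $R/p$. For $p=2$ the statement is false for every $m$, already for $R=\mathbb Z_2$.

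Let $H$ be the torsion subgroup of $\mathbb Z_p^\times$. Put $\gamma_0=\sigma_{1+p}$ for odd $p$ and $\gamma_0=\sigma_5$ for $p=2$. Lemma 4.1 gives an element $\nu\in A^H$ that is a unit multiple of $\mu^{|H|}$. Let $\Omega(N)$ be the Koszul complex of the operators $\nabla_i=(\gamma_i-1)/\mu$, $1\le i\le n$. It carries an action of $\mathbb Z_p^\times$ (§6).

**Theorem D.** For every $p$ and every $F$-crystal in vector bundles $\mathcal E$ with Wach module $N$, absolute log prismatic cohomology is given by
$$R\Gamma_{\rm prism}(R,\mathcal E)\simeq\operatorname{fib}\Big(\Omega(N)^H\xrightarrow{(\gamma_0-1)/\nu}\Omega(N)^H\Big).$$

For odd $p$ and trivial log structure, Theorem D is close to results of [BL] and [LZ]. Note also that for $R=O_K$ our group is $\mathbb Z_p\rtimes\mathbb Z_p^\times$ and $D$ is not noetherian. We do not claim a theory for the cyclotomic group alone.

**Method.** Everything rests on one descent statement for a single automorphism of a prism, Proposition 3.1. The order in which we treat the subgroups of $\Gamma$ is that of [A]. The computations with iterates of $\delta$ follow Tsuji ([T], [A, Appendix B]). Using Frobenius to force nilpotence, and to pass from $D$ to $D'$, adapts ideas of [MT]. For odd $p$ the auxiliary prism of §4 is that of [BL, §3.8]. For $p=2$ we use $\mathbb Z_2[[q^{1/2}+q^{-1/2}]]$.

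## 2. Preliminaries

Completions over a prism $(T,I)$ are $(p,I)$-adic. Fix $m\in\{1,2,\dots,\infty\}$ and put $p^\infty=0$. We prove Theorems A and C together. **Until §5.3, assume that $m=\infty$ or that $p$ is odd.**

### 2.1. Modules

A module over a complete noetherian local ring $\Lambda$ is *pro-free* if it is the completion of a free module, or equivalently if it is flat and complete. We use these standard facts.

* If $M$ is pro-free, then $M/JM$ is pro-free over $\Lambda/J$. In particular $JM$ is closed.
* A map of pro-free modules that is surjective (bijective) modulo the maximal ideal is split surjective (bijective).
* A derived complete $\mathbb Z_p[[s]]$-module on which $p,s$ is regular is pro-free.

For a bounded prism $(T,I)$ define a category $\mathcal V(T)$. If $m=\infty$, it consists of vector bundles on $\operatorname{Spec}T\setminus V(p,I)$. If $m<\infty$, it consists of finite projective $(T/p^m)^\wedge$-modules. Let $\mathcal F(T)$ consist of objects $V$ with an isomorphism $\varphi^*V[1/I]\simeq V[1/I]$. Both categories satisfy descent for completely faithfully flat maps. For $m=\infty$ this is the Drinfeld–Mathew theorem [BS2, Theorem 2.2].

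By a *transversal* prism we mean a prism $(T,(d))$ with $T/d$ $p$-torsion-free. A $T$-module $M$ is *good* if it is a complete, flat $\mathbb Z_p/p^m$-module and $M/pM$ has no $d$-torsion. Suppose $\mathbb Z_p[[s]]\to T$ satisfies $(p,d)T=(p,s^e)T$ for some $e\ge1$. Then good means pro-free over $(\mathbb Z_p/p^m)[[s]]$.

A map $T\to C$ of transversal prisms is *free* if $C/(p,d)$ has a basis over $T/(p,d)$ containing $1$. Then $C$ is a completed free $T$-module with $T$ as a direct summand. So $C\widehat\otimes_T-$ preserves good modules and detects isomorphisms between them.

**Lemma 2.1.** Let $T$ be transversal.

(a) Taking global sections identifies $\mathcal V(T)$ with a full subcategory of the good modules. For $m=\infty$ it consists of those $M$ with $M[1/p]$ and $M[1/d]$ finite projective.

(b) For a free map $T\to C$, pullback is $C\widehat\otimes_T-$. A good $T$-module $L$ lies in $\mathcal V(T)$ if $C\widehat\otimes_TL$ lies in $\mathcal V(C)$.

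(c) Let $M\in\mathcal F(T)$, with semilinear Frobenius $\phi:M\to M[1/d]$. For some $h,k$ we have $d^kM\subset T\cdot d^h\phi(M)\subset M$.

*Proof.* For $m<\infty$ these follow from finite generation and ordinary flat descent. Let $m=\infty$.

(a) The punctured spectrum is quasi-affine, so the dual of a vector bundle $V$ has a presentation by finite free modules. Dualizing gives a locally split exact sequence $0\to V\to\mathcal O^a\to\mathcal O^b$. Thus $M=H^0(V)=\ker(T^a\to T^b)$. This module is derived complete and $p$-torsion-free, and $M/p\subset(T/p)^a$. Hence it is good. Conversely, a good module $M$ equals $M[1/p]\cap M[1/d]$, so it is the module of sections of its associated sheaf.

Clearing denominators in the splittings over $T[1/p]$ and $T[1/d]$ gives the following.

$(*)$ For some $l$, multiplication by $p^l$ and by $d^l$ on $M$ factor through $T^a$.

(b) By $(*)$, the kernel and cokernel of $C\otimes M\to C\widehat\otimes M$ are killed by $p^l$ and $d^l$. The target is good, so it is the module of sections of the pullback. For the second claim, the canonical descent datum on $C\widehat\otimes L$ descends it to some $L'\in\mathcal V(T)$. Flat descent modulo the powers of $(p,d)$ gives $L\simeq L'$.

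(c) By $(*)$, $d^lM$ lies in a finitely generated submodule. Hence $\varphi(d)^l\phi(M)\subset d^{-h}M$ for some $h$. Now $\varphi(d)\equiv p\delta(d)\pmod d$, the element $\delta(d)$ is a unit, and $M/d$ is $p$-torsion-free. So $\varphi(d)$ is injective on $M[1/d]/d^{-h}M$, and $\phi(M)\subset d^{-h}M$. Finally, $\phi(M)$ spans $M[1/d]$ over $T[1/d]$. Applying this to the same finitely generated submodule gives $k$. ∎

**Lemma 2.2.** Let $T\to C$ be free, let a group $G$ act on the $\delta$-$T$-algebra $C$, and let $M\in\mathcal F(C)$ be $G$-equivariant. Suppose that $L=M^G$ is good and that $C\widehat\otimes_TL\to M$ is bijective. Then $L$ is an object of $\mathcal F(T)$ with pullback $M$. If $M$ was the pullback of $L_0\in\mathcal F(T)$, then $L=L_0$.

We say in this situation that $M$ *descends*.

*Proof.* Lemma 2.1(b) gives $L\in\mathcal V(T)$, and equivariance gives $\phi(L)\subset L[1/d]$. The map $\varphi^*L[1/d]\to L[1/d]$ becomes bijective after tensoring with $C$, so it is bijective. Likewise $L_0\to L$ becomes bijective after $C\widehat\otimes_T-$. ∎

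### 2.2. Envelopes

Let $(T,(d))$ be a bounded prism and $S$ a completely flat $\delta$-$T$-algebra. Let $g_1,\dots,g_c\in S$ have Koszul complex completely flat over $T$. Freely adjoin the $g_i/d$ as a $\delta$-ring and complete. By [BS1, Proposition 3.13], the result $C=S\{g/d\}^\wedge$ is a completely flat prism over $T$. It is universal for $\delta$-$T$-algebra maps from $S$ to prisms over $T$ that send the $g_i$ into $(d)$.

**Lemma 2.3.** The ring $C/(p,d)$ is obtained from $S/(p,d,g)$ by adjoining, for each $z=g_i/d$, the variables $z_j=\delta^j(z)$, $j\ge0$, subject only to relations
$$z_j^p=\alpha_jz_j+\beta_j,\tag{2.1}$$
where $\alpha_j,\beta_j$ are polynomials in $z_0,\dots,z_{j-1}$. Hence the monomials with all exponents less than $p$ form a basis.

*Proof.* The defining relations are $\delta^j(dz)=\delta^j(g_i)$ for $j\ge0$. Compute in the free $\delta$-ring on $d,z$. By induction, $\delta^j(dz)=\varphi^j(d)z_j+b_j$, where $b_j$ is a polynomial in $z_0,\dots,z_{j-1}$, and
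$$\delta^{j+1}(dz)\equiv\varphi^j(\delta d)\,z_j^p+\delta(b_j)\pmod{(p,d)}.$$
The coefficient of $z_j^k$ in $\varphi(b_j)$ is divisible by $p^k$, so $\delta(b_j)$ has degree at most one in $z_j$ modulo $p$. As $\delta(d)$ is a unit in $T$, we obtain (2.1). ∎

We also record an observation.

**(2.2)** Suppose $(w)$ is a $\delta$-ideal of $C$, and $C/w$ is complete and $d$-torsion-free. Then an automorphism of the prism $C$ that is the identity modulo $w$ on $S$ is the identity modulo $w$.

Indeed, the two maps $C\to C/w$ agree on each $g_i/d$, hence on its $\delta$-iterates, hence everywhere.

Let $(\Lambda,(e))$ be a prism with $\Lambda\cong\mathbb Z_p[[s]]$ and $\Lambda/e$ finite free over $\mathbb Z_p$. Its coproduct with $T$ is $T_\Lambda=(T\widehat\otimes_{\mathbb Z_p}\Lambda)\{e/d\}^\wedge$, and $e/d$ is a unit there [BS1, Lemma 2.24]. By Lemma 2.3, $T\to T_\Lambda$ is completely faithfully flat, and it is free if $T$ is transversal.

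### 2.3. The site

We use the strict absolute log prismatic site of $R$ ([K], [DLMS2, §2.1]). It is the ordinary absolute prismatic site when the log structure is trivial. An object is a bounded prism $(T,I)$ with an integral log structure $\alpha:M_T\to\mathcal O$, a $\delta_{\log}$-structure, and a strict map $\operatorname{Spf}T/I\to\operatorname{Spf}R$. Covers are completely faithfully flat maps. We write arrows in the direction of ring maps.

We need two facts. First,
$$\alpha(\ell)^p\delta_{\log}(\ell)=\delta(\alpha(\ell)),\qquad \delta_{\log}(\ell\ell')=\delta_{\log}(\ell)+\delta_{\log}(\ell')+p\,\delta_{\log}(\ell)\delta_{\log}(\ell').$$
Second, the lifts of $\mathbf e_i$ to a global section of $M_T$ form a torsor under $1+I$ [K, Lemma 3.8].

The category of $F$-crystals is $\mathcal F(R)=\lim_T\mathcal F(T)$. For $m=\infty$ these are the analytic $F$-crystals. The prism $(D',\xi)$ is transversal, being completely flat over $A$. It is an object of the site through $\mathbf e_i\mapsto X_i$ and $\delta_{\log}(\mathbf e_i)=0$. So is $D$, with the pulled-back log structure.

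**Lemma 2.4.** Let $T$ be an object whose ideal is principal. Choose lifts $\ell_i$ of the $\mathbf e_i$, and put $\lambda_i=\delta_{\log}(\ell_i)$. The coproduct of $T$ and $D'$ is $C_T=C_n$, where
$$C_0=T_A,\qquad C_j=C_{j-1}[U_j]\Big\{\frac{U_j-1}{\xi}\Big\}^\wedge,\qquad \delta(U_j)=-\frac{\lambda_jU_j^p}{1+p\lambda_j}.$$
The group $\Gamma$ acts on each $C_j$ over $T$. It acts on $T_A$ through $\mathbb Z_p^\times$, and $\sigma_a(U_j)=U_j$, $\gamma_i(U_j)=q^{p\delta_{ij}}U_j$. The actions on $C_j/\mu$, $D'/\mu$ and $D/\mu$ are trivial.

*Proof.* We claim that a morphism $D'\to T'$ amounts to a map of prisms $A\to T'$ together with lifts $\ell_i'$ of the $\mathbf e_i$ satisfying $\delta_{\log}(\ell_i')=0$. Given these data, formal étaleness lifts $P\to R\to T'/I$ uniquely to a map $P\to T'$ with $X_i\mapsto\alpha(\ell'_i)$. This is a $\delta$-map, by uniqueness of lifts along $W_2(T')\to T'$. It sends the $f_i$ into $I$, so it extends uniquely to $D'$. This proves the claim. The action of $\Gamma$ on the object $D'$ is given by $\sigma_a:q\mapsto q^a$ and $\gamma_i:\ell_i'\mapsto q^p\ell_i'$.

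If $T'$ is an object under $T$, write $\ell_i'=U_i\ell_i$ with $U_i\in1+I$. The condition $\delta_{\log}(\ell'_i)=0$ is the displayed formula for $\delta(U_i)$. This identifies the coproduct and the action. Triviality modulo $\mu$ follows from (2.2). ∎

By Lemma 2.3, $T\to C_T$ is a cover, and it is free when $T$ is transversal. Since $I$ is locally principal, $D'$ covers the final object. The argument applies equally to the saturated site of [DLMS2] and gives the same Čech nerve. So the two sites have the same $F$-crystals.

## 3. Descent along one automorphism

Let $T\to C$ be a free map of transversal prisms. Let $\mathbb Z_p[[s]]\to T$ satisfy $(p,d)T=(p,s^e)T$. Put $\mathfrak a=(p,s)$, and let a bar denote reduction modulo $\mathfrak a$. Let $\gamma$ be an automorphism of the $\delta$-$T$-algebra $C$, let $z\in C$, and put $w=\gamma(z)-z$. Assume:

* **(i)** $\bar C$ is generated over $\bar T$ by the $z_j=\delta^j(z)$, subject only to relations of the form (2.1).
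* **(ii)** $w$ lies in $\mathfrak aC$ and is a nonzerodivisor on $C$ and on good $C$-modules, and $\gamma\equiv1\pmod w$.
* **(iii)** $\delta(w)=\eta w$ with $\bar\eta\in\bar T$.

**Proposition 3.1.** Let $M\in\mathcal F(C)$ be $\gamma$-equivariant, with $\gamma$ trivial on $M/wM$. Then $M$ descends to $M^\gamma\in\mathcal F(T)$, and $\partial=(\gamma-1)/w$ is surjective on $M$.

*Proof.* The operator $\partial$ is $T$-linear and satisfies $\partial(xv)=\partial(x)v+\gamma(x)\partial(v)$. So it induces a derivation of $\bar C$ and a compatible connection on $\bar M$. Also $\varphi(w)/w=w^{p-1}+p\eta$ lies in $\mathfrak aC$. For $x\in C$ we have
$$\gamma(\delta x)=\delta(x+w\partial x)=\delta x+\varphi(w)\delta(\partial x)+\delta(w)(\partial x)^p-\sum_{k=1}^{p-1}\tfrac1p\tbinom pk x^{p-k}(w\partial x)^k,$$
and therefore
$$\partial(\delta x)\equiv\eta(\partial x)^p-x^{p-1}\partial x\pmod{\mathfrak aC}.\tag{3.1}$$

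*Step 1: $\bar C$ has a $\bar T$-basis $u_0=1,u_1,u_2,\dots$ with $\partial u_k=u_{k-1}$.*

For $k=\sum k_jp^j$ in base $p$, put $b_k=\prod z_j^{k_j}$. By (i) the $b_k$ form a basis. Let $F_k$ be the span of $b_0,\dots,b_k$. The relations show that $F_{p^j-1}$ is the subring $\bar T[z_0,\dots,z_{j-1}]$ and that $z_j^p\in F_{p^{j+1}-1}$. Hence the filtration is multiplicative. Its graded ring is $\bar T[z_0,z_1,\dots]/(z_j^p)$, with $z_j$ in degree $p^j$.

We claim that $\partial z_j\in F_{p^j-1}$, with leading term $(-1)^j(z_0\cdots z_{j-1})^{p-1}$. For $j=0$ we have $\partial z_0=1$. The inductive step follows from (3.1), because $\eta(\partial z_j)^p$ stays in the subring $F_{p^j-1}$.

Now let $k\ge1$ and let $j$ be the least index with $k_j\ne0$. The Leibniz rule gives
$$\partial b_k\in(-1)^jk_j\,b_{k-1}+F_{k-2},$$
since the other leading terms contain $z_j^p$. Thus $\partial:F_k\to F_{k-1}$ is surjective, and we can choose the $u_k\in\mathbb F_p^\times b_k+F_{k-1}$ successively.

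*Step 2: $\partial$ is locally nilpotent on $\bar M$.*

Take $h,k$ as in Lemma 2.1(c). Put $\psi=d^h\phi$ and $M'=C\cdot\psi(M)$. Then
$$\partial\psi(v)=\frac{\varphi(w)}{w}\,\psi(\partial v)\in\mathfrak aM'.$$
So $M'$ is $\partial$-stable and $M'/\mathfrak aM'$ is generated over $\bar C$ by horizontal elements. By Step 1, $\partial$ is locally nilpotent on this quotient. By $T$-linearity it is locally nilpotent on every $M'/\mathfrak a^tM'$.

For $v\in M$ we have $d^kv\in M'$. Hence $d^k\partial^lv\in(p,d^{k+1})M$ for large $l$. Since $M/p$ has no $d$-torsion, $\partial^lv\in(p,d)M\subset\mathfrak aM$.

*Step 3: $\bar C\otimes_{\bar T}\bar M^{\partial=0}\to\bar M$ is bijective.*

We use a variant of the classical Taylor projector. Define $u'_k\in\bar C$ by $\sum u'_kY^k=(\sum u_kY^k)^{-1}$. Then $u'_0=1$ and $\partial u'_k=-u'_{k-1}$. By Step 2 the sum $\Pi(v)=\sum_ku'_k\partial^kv$ is finite. It satisfies
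$$\partial\Pi(v)=0,\qquad v=\sum_ku_k\Pi(\partial^kv).$$
This gives surjectivity. If $\sum_{k\le l}u_kv_k=0$ with all $v_k$ horizontal, applying $\partial^l$ gives $v_l=0$. This gives injectivity. It follows that $\partial$ is surjective on $\bar M$.

*Step 4: lifting.*

The module $M$ is pro-free over $(\mathbb Z_p/p^m)[[s]]$, so $\partial$ is split surjective on $M$. Its kernel $L=M^\gamma$ is therefore good, and $\bar L=\bar M^{\partial=0}$. The map $C\widehat\otimes_TL\to M$ is bijective modulo $\mathfrak a$, hence bijective. Apply Lemma 2.2. ∎

To check (iii) we will use that $\delta(uw)=\varphi(w)\delta(u)+\delta(w)u^p$. Thus multiplying $w$ by a unit $u$ multiplies $\bar\eta$ by $\bar u^{p-1}$.

## 4. Descent along $\Gamma$

Put $\mathfrak m=(p,\mu)\subset A$. A semilinear $\Gamma$-action on a complete $A$-module $M$ that is trivial modulo $\mu$ is automatically continuous. Indeed, any $g\in\mathbb Z_p^n\rtimes(1+p\mathbb Z_p)$ acts trivially on each $\mathfrak m^jM/\mathfrak m^{j+1}M$. So $g^{p^k}$ acts trivially on $M/\mathfrak m^kM$, and these powers generate an open subgroup.

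For odd $p$ put $\tilde A=A$. For $p=2$ put $\tilde A=A[r]/(r^2-q)=\mathbb Z_2[[r-1]]$, with $\varphi(r)=r^2$ and $\sigma_a(r)=r^a$. In both cases $\mathbb Z_p^\times$ acts trivially on $\tilde A/\mu$. Let $B=\tilde A^H$.

**Lemma 4.1.** There are $y\in B$ and $\nu\in A^H\cap\mu^{|H|}A^\times$ with the following properties.

(a) $B=\mathbb Z_p[[y]]$, $y\tilde A=\xi\tilde A$, and $\tilde A$ is finite free over $B$.

(b) $\nu$ is coprime to $p$ and to $y$, and $\delta(\nu)\in(p,y)\nu$.

(c) $\gamma_0(y)-y\in y\nu B^\times$.

(d) $B/\nu\to\tilde A/\mu$ is injective, and it is bijective for odd $p$.

*Proof.* Let $p=2$. Put $y=r+r^{-1}=\xi/r$ and $\nu=y^2-4=\mu^2/q$. By Weierstrass preparation, $\tilde A$ has basis $1,r$ over $\mathbb Z_2[[y]]$. This gives (a). From $\varphi(y)=y^2-2$ we get $\varphi(\nu)=y^2\nu$ and $\delta(\nu)=2\nu$, which gives (b). Next,
$$\gamma_0(y)-y=y^5-5y^3+4y=(y^2-1)y\nu,$$
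which gives (c). The map in (d) sends the $\mathbb Z_2$-basis $1,y$ to $1,2r\in\mathbb Z_2[r]/(r^2-1)$, so it is injective.

Let $p$ be odd. Put $\mu_1=\frac1{p-1}\sum_{a\in H}a^{-1}(q^a-1)$. Then $\mu_1\equiv\mu\pmod{\mu^2}$ and $\sigma_a\mu_1=a\mu_1$ for $a\in H$. So $A=\mathbb Z_p[[\mu_1]]$ and $B=\mathbb Z_p[[\nu]]$ with $\nu=\mu_1^{p-1}$. This gives (d).

The element $y=\varphi(\mu_1)/\mu_1\in B$ is a unit multiple of $\xi$. It is congruent to $p$ modulo $\nu$, and to a unit multiple of $\nu$ modulo $p$. This gives (a) and the coprimality in (b). Moreover $\delta(\nu)/\nu=(y^{p-1}-\nu^{p-1})/p\equiv p^{p-2}\pmod\nu$, which completes (b).

Finally, $\gamma_0$ is trivial on $A/\xi$, and $\gamma_0(\xi)/\xi\equiv1+p\pmod\xi$. So $(\gamma_0y-y)/y$ is congruent to $p$ modulo $y$. It is divisible by $\nu$, since $\gamma_0$ is trivial modulo $\mu$. As $\nu\in(p,y)$, the quotient is a unit. This gives (c). ∎

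In particular $(B,(y))$ is a prism.

**Lemma 4.2.** Let $M$ be a pro-free $A/p^m$-module with a semilinear $\mathbb Z_p^\times$-action that is trivial modulo $\mu$. Put $\tilde M=\tilde A\otimes_AM$ and $M_B=\tilde M^H$. Then $\tilde A\otimes_BM_B=\tilde M$, the module $M_B$ is pro-free over $B/p^m$, and $\gamma_0$ is trivial on $M_B/\nu$.

*Proof.* For odd $p$, let $M^{(j)}$ be the eigenspace on which $a\in H$ acts by $a^j$. Triviality modulo $\mu_1$ gives $M^{(j)}=\mu_1M^{(j-1)}$ for $1\le j\le p-2$. Hence $M=\bigoplus_{j=0}^{p-2}\mu_1^jM_B$.

For $p=2$, note that $r-r^{-1}=\mu/r$. Each $v\in\tilde M$ is uniquely $v_0+rv_1$ with $v_0,v_1$ invariant, namely with $v_1=(v-\sigma_{-1}v)/(r-r^{-1})$.

In both cases $M_B$ is a $B$-linear direct summand of $\tilde M$, so it is pro-free. By flatness and Lemma 4.1(d), $M_B/\nu$ embeds in $\tilde M/\mu$, where the action is trivial. This last step is where we need $m=\infty$ if $p=2$. ∎

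For $C$ equal to $D'$, $D$ or one of the $C_j$, let $\mathcal W(C)$ be the category of $\Gamma$-equivariant objects of $\mathcal F(C)$ whose action is trivial modulo $\mu$. For $m=\infty$, Lemma 2.1(a) shows that $\mathcal W(D)$ is the category of Wach modules.

**Theorem 4.3.** For every transversal object $T$ of the site, pullback $\mathcal F(T)\to\mathcal W(C_T)$ is an equivalence, with inverse $M\mapsto M^\Gamma$.

*Proof.* Pullback lands in $\mathcal W(C_T)$ by Lemmas 2.1(b) and 2.4. By Lemma 2.2 it suffices to show that every $M=M_n\in\mathcal W(C_n)$ descends.

*The subgroup $\mathbb Z_p^n$.* Given $M_j\in\mathcal W(C_j)$ with $j\geq1$, apply Proposition 3.1 to $C_{j-1}\to C_j$ with
$$d=\xi,\quad s=\mu,\quad\gamma=\gamma_j,\quad z=(U_j-1)/\xi,\quad w=\mu U_j.$$
Condition (i) is Lemma 2.3, and (ii) follows from Lemma 2.4. Condition (iii) holds because $\delta(\mu)\in\mu A$ and $U_j\equiv1\pmod\xi$.

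So $M_j$ descends to $M_{j-1}=M_j^{\gamma_j}$. This module is $\Gamma$-stable because $\gamma_j^{\mathbb Z_p}$ is normal. It lies in $\mathcal W(C_{j-1})$ because $M_{j-1}\cap\mu M_j=\mu M_{j-1}$. We arrive at $M_0\in\mathcal W(T_A)$, on which $\Gamma$ acts through $\mathbb Z_p^\times$.

*The subgroup $H$.* By universal properties, $T_{\tilde A}=T_A\otimes_A\tilde A=T_B\otimes_B\tilde A$. By Lemmas 4.2 and 2.2, the module $\tilde M=\tilde A\otimes_AM_0$ descends to $M_B\in\mathcal F(T_B)$, and $\gamma_0$ is trivial on $M_B/\nu$.

*The element $\gamma_0$.* Apply Proposition 3.1 to $T\to T_B$, with $s=d$ a generator of the ideal of $T$, $\gamma=\gamma_0$ and $z=y/d$. Condition (i) is Lemma 2.3. Since $z$ is a unit, Lemma 4.1(c) shows that $w$ is a unit multiple of $\nu$. Then (ii) follows from Lemma 4.1(b),(c) and (2.2), and (iii) holds with $\bar\eta=0$ by Lemma 4.1(b).

So $M_B$ descends to $L=\tilde M^{\mathbb Z_p^\times}\in\mathcal F(T)$. For odd $p$ we are done.

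*Removing $r$ when $p=2$.* Since $\varphi(r)=q$, we have $\phi(\tilde M)\subset M_0[1/d]$. The set $\phi(L)$ spans $L[1/d]$ over $T[1/d]$, so $L\subset M_0[1/d]\cap\tilde M=M_0$. The map $T_A\widehat\otimes_TL\to M_0$ becomes bijective after tensoring with $\tilde A$, so it is bijective. ∎

## 5. Proofs of Theorems A and C

### 5.1. The equivalence over $D'$

**Proposition 5.1.** Evaluation is an equivalence $\mathcal F(R)\simeq\mathcal W(D')$.

*Proof.* Let $T^k$ be the coproduct of $k+1$ copies of $D'$. Let $C^k=C_{T^k}=T^{k+1}$, with $\Gamma$ acting through the last copy. All these prisms are transversal. All coface maps are free, by Lemma 2.4 and the symmetry of coproducts. Below, limits denote categories of descent data.

Since $D'$ covers the final object, Theorem 4.3 gives
$$\mathcal F(R)\simeq\lim\mathcal F(T^\bullet)\simeq\lim\mathcal W(C^\bullet),\qquad\mathcal E\mapsto\mathcal E(C^\bullet).$$
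On the other hand, $C^\bullet$ is the Čech nerve of the free, $\Gamma$-equivariant map $D'\to C^0$ given by the last copy. For an equivariant $N\in\mathcal F(D')$, the action is trivial on $N/\mu$ if and only if it is trivial on $(C^0\widehat\otimes N)/\mu$. Indeed, the first module embeds in the second and generates it topologically.

Flat descent now gives $\mathcal W(D')\simeq\lim\mathcal W(C^\bullet)$. Under this equivalence $\mathcal E(C^\bullet)$ corresponds to $\mathcal E(D')$. ∎

### 5.2. From $D'$ to $D$

**Proposition 5.2.** If the $X_i$ are nonzerodivisors in $R/p^m$, then pullback $\mathcal W(D')\to\mathcal W(D)$ is an equivalence.

*Proof.* Let $a$ range over $\{0,\dots,p-1\}^n$, so that $D=\bigoplus_ax^aD'$. Let $N\in\mathcal W(D)$. Since $\varphi(D)\subset D'$, the Frobenius isomorphism gives
$$N[1/\xi]=D\otimes_{D'}Q=\bigoplus_ax^aQ,\qquad Q=D'[1/\xi]\cdot\phi(N).$$
We will show that $N=D\otimes_{D'}N'$ for $N'=N\cap Q$. Take $h,k$ as in Lemma 2.1(c), and put $Q_0=D'\cdot\xi^h\phi(N)$ and $N_0=\bigoplus_a x^aQ_0$. Then $\xi^kN\subset N_0\subset N$.

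First, the derivation $\nabla_i$ is locally nilpotent on $D'/\mathfrak m$. To see this, note that the elements killed by a power of $\nabla_i$ form a $\nabla_i$-stable subring, which contains an element as soon as it contains its derivative. This subring contains the image of $P$ and the $f_l/\xi$, since $\nabla_i(P)\subset\xi P[[\mu]]$. By (3.1) with $w=\mu$, it contains all $\delta$-iterates of the $f_l/\xi$. So it is the whole ring.

Next, $\nabla_i\phi=\xi\phi\nabla_i$. Hence $Q_0$ is $\nabla_i$-stable and $\nabla_i$ is locally nilpotent on $Q_0/\mathfrak mQ_0$. We have
$$\nabla_i(x^av)=x^a\Big(\frac{q^{a_i}-1}{q-1}\,v+q^{a_i}\nabla_iv\Big).$$
So $\nabla_i-a_i$ is locally nilpotent on $x^aQ_0/\mathfrak m^tx^aQ_0$ for every $t$.

Let $v\in\xi^kN$, and write $v=\sum_a v_a$ with $v_a\in x^aQ_0$. The tuples $a$ are distinct modulo $p$. So for each $a$ and $t$, the Chinese remainder theorem gives $F\in\mathbb Z_p[Y_1,\dots,Y_n]$ with
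$$F(\nabla_1,\dots,\nabla_n)v\equiv v_a\pmod{\mathfrak m^tN_0}.$$
The submodule $\xi^kN$ is closed and stable under the $\nabla_i$, so $v_a\in\xi^kN$. Therefore $N=\bigoplus_a(N\cap x^aQ)$.

By Lemma 2.3, $D/(\xi,p^m)$ is a $p$-completed direct sum of copies of $R/p^m$. So $x_i^p=X_i$ is a nonzerodivisor on it. For $m<\infty$, the module $N/\xi$ is projective over this ring. For $m=\infty$, it embeds in the projective $(D/\xi)[1/p]$-module $(N/\xi)[1/p]$. In both cases $x_i$ is injective on $N/\xi$, and hence on $N[1/\xi]/N$. Thus $N\cap x^aQ=x^aN'$, and $N=D\otimes_{D'}N'$.

Now $N'$ is a $\Gamma$-equivariant direct summand of $N$, and it lies in $\mathcal V(D')$ by Lemma 2.1(b). We have $\phi(N')\subset Q=N'[1/\xi]$, and the linearization is bijective because it is so over $D$. Hence $N'\in\mathcal W(D')$. The construction is functorial, and applied to a pullback it returns the original module. ∎

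For §6 we note one more fact. Cancelling $\xi^k$ as in Step 2 of Proposition 3.1 shows that $\nabla_i-a_i$ is locally nilpotent on $x^aN'/\mathfrak m x^aN'$. Consequently,
$$\nabla_i\text{ is bijective on }x^aN'\text{ whenever }a_i\ne0.\tag{5.1}$$

Propositions 5.1 and 5.2 give the equivalences in Theorems A and C. Moreover, $\mathcal E(D)$ is finite projective exactly when $\mathcal E(D')$ is. In that case $\mathcal E(T^\bullet)$ is a descent datum of finite projective modules, that is, a crystal in vector bundles. This completes the proof of Theorem A.

### 5.3. Failure modulo $2^m$

Let $p=2$, $m<\infty$ and $R=P=\mathbb Z_2$, so that $D=D'=A$. Let $\epsilon:\mathbb Z_2^\times\to\mathbb Z/2$ be the character with $\epsilon(-1)=0$ and $\epsilon(5)=1$. On $N=(A/2^m)v_1\oplus(A/2^m)v_2$ define
$$\phi(v_1)=\xi^{-1}v_1,\quad\phi(v_2)=v_2,\quad\sigma_av_1=\frac{a\mu}{q^a-1}v_1,\quad\sigma_av_2=v_2+2^{m-1}\epsilon(a)\mu v_1.$$
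The element $\mu v_1$ is fixed by $\phi$, and $\sigma_a$ multiplies it by $a$. It follows that these formulas define an action commuting with $\phi$. The action is trivial modulo $\mu$.

Suppose $N=\mathcal E(A)$ for a crystal $\mathcal E$ modulo $2^m$. Then $\tilde A\otimes_AN=\mathcal E(B)\oplus r\mathcal E(B)$. Since $r-r^{-1}$ is a nonzerodivisor on this module, its $H$-invariants are $\mathcal E(B)$. Hence $v_2\in\mathcal E(B)$.

The map of prisms $B\to B/\nu$ is $\gamma_0$-invariant, so $\gamma_0$ is trivial on $\mathcal E(B)/\nu$. But $(\gamma_0-1)v_2=2^{m-1}\mu v_1$ is not divisible by $\nu=\mu^2/q$ in $\tilde A\otimes_AN$. This contradiction completes the proof of Theorem C. ∎

## 6. Proof of Theorem D

Take $m=\infty$. Let $M$ be a pro-free $A$-module with a semilinear $\Gamma$-action that is trivial modulo $\mu$. Write $\Omega(M)=\bigoplus_{J\subset\{1,\dots,n\}}M\omega_J$, with $\omega_J$ in degree $|J|$. Put
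$$c_i(a)=\frac{q^a-1}{q-1}\cdot\frac{\gamma_i-1}{\gamma_i^a-1}\in A[[\gamma_i-1]]^\times,\qquad\sigma_a(v\omega_J)=\Big(\prod_{i\in J}c_i(a)\Big)\sigma_a(v)\,\omega_J.$$
The $c_i$ are cocycles, and $\nabla_i\sigma_a=c_i(a)\sigma_a\nabla_i$. So this defines an action of $\mathbb Z_p^\times$ on the complex $\Omega(M)$. It is trivial modulo $\mu$, because $c_i(a)\equiv1$ modulo $(\mu,\gamma_i-1)$.

Two remarks apply to any module $V$ as in Lemma 4.2.

* $V^H$ is a direct summand of $V$, naturally in $V$. The projector is averaging for odd $p$, and $v\mapsto(qv-\sigma_{-1}v)/(q-1)$ for $p=2$.
* $V^H$ is a direct summand of $V_B$, compatibly with $\gamma_0$ and $\nu$. For odd $p$ they are equal, and for $p=2$ we have $V_B=V^H\oplus(rV)^H$.

Hence $\theta=(\gamma_0-1)/\nu$ is defined on $V^H$. Put $\mathcal K(M)=\operatorname{fib}(\theta:\Omega(M)^H\to\Omega(M)^H)$.

Let $N'=\mathcal E(D')$. By (5.1), $\Omega(N')\to\Omega(N)$ is a quasi-isomorphism. By the first remark, so is $\mathcal K(N')\to\mathcal K(N)$.

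Next let $T$ be transversal, $L=\mathcal E(T)$ and $M=\mathcal E(C_T)$. In the proof of Theorem 4.3, $\nabla_j$ is surjective on $M_j$ with kernel $M_{j-1}$. So $M_0\to\Omega(M)$ is a quasi-isomorphism, and it remains one on $H$-invariants. Also $\theta$ is surjective on $M_B$ with kernel $L\subset M_0^H$. By the second remark, the same holds on $M_0^H$. Thus $L\to\mathcal K(M)$ is a quasi-isomorphism.

Consider the maps
$$\mathcal E(T^\bullet)\longrightarrow\operatorname{Tot}\mathcal K(\mathcal E(C^\bullet))\longleftarrow\mathcal K(N').$$
The left map is a quasi-isomorphism by what we just proved. The right one is too: $N'\to\mathcal E(C^\bullet)$ is a resolution by flat descent, and each term of the bounded complex $\mathcal K(M)$ is a natural direct summand of a power of $M$.

Finally, $\mathcal E(T^\bullet)$ computes $R\Gamma_{\rm prism}(R,\mathcal E)$, because $D'$ covers the final object and $\mathcal E$ has no higher cohomology on objects of the site. ∎

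## 7. Comparison of definitions and proof of Corollary B

In [A] and [AB], condition (1) of our definition is replaced by the requirement that $N$ be finitely generated with $p,\mu$ regular in both orders. Over their noetherian rings, our condition implies theirs, because $N\subset D^a$ by the proof of Lemma 2.1. The converse is known for tori [A, §4]. We prove it in the generality needed here.

**Lemma 7.1.** Let $c=0$ and let $P$ be $p$-completely étale over $W\langle X_1,\dots,X_n\rangle$. Let $N$ be a finitely generated $D$-module without $p$-torsion or $\mu$-torsion, with $(\varphi^*N)[1/\xi]\simeq N[1/\xi]$. Then $N$ is locally free outside $V(p,\mu)$.

*Proof.* We may assume that $P/p$ is a domain. The ring $D\cong P[[\mu]]$ is then a regular domain, and $\varphi$ is finite and faithfully flat on $P$ and on $D$. Let $J$ be the first nonzero Fitting ideal of $N$. It cuts out the non-free locus, and $JD[1/\xi]=\varphi(J)D[1/\xi]$. It is contained in neither $(p)$ nor $(\mu)$.

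In a noetherian domain, a nonzero ideal contained in its own $p$-th power is the unit ideal. Applying this to the image of $J$ in $(D/p)[1/\mu]$ gives $\mu^k\in J+pD$ for some $k$.

Let $J_0$ be the $p$-saturation of the image of $J$ in $D/\mu=P$. By flatness $\varphi(J_0)P$ is also $p$-saturated, so $J_0=\varphi(J_0)P$. The same principle, applied modulo $p$, gives $J_0=P$. So $J+\mu D$ contains a power of $p$.

Suppose some prime contains $J$ but not $p$. Then there is a map $z_0:D\to\mathcal O$ killing $J$, where $\mathcal O$ is a rank one valuation ring with algebraically closed fraction field and $0<|p|<1$. By the previous paragraph $z_0(\mu)\neq0$.

Since $\varphi$ is finite and faithfully flat, we can write $z_0=z_1\circ\varphi$ with $z_1:D\to\mathcal O$. Then $z_1(\mu)z_1(\xi)=z_0(\mu)\ne0$, so $z_1$ also kills $J$. Iterating gives maps $z_j$ killing $J$ with $z_0(q)=z_j(q)^{p^j}$. But $|z_j(\mu)|\le|p|^{1/k}$ for all $j$, which forces $z_0(q)=1$. This is a contradiction. Hence $V(J)\subset V(p)$, and so $V(J)\subset V(p,\mu)$. ∎

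**Proof of Corollary B.** In case (1), $R$ is $p$-completely étale over $P_0/(f)$, where
$$P_0=W\langle X_1^{\pm1},\dots,X_n^{\pm1}\rangle,\qquad f=E(X_n-1).$$
In case (2), take
$$P_0=W\langle X_1,\dots,X_k,X_{k+1}^{\pm1},\dots,X_n^{\pm1}\rangle,\qquad f=E(X_1\cdots X_k).$$
Étale algebras lift along surjections of rings, so $R=P/(f)$ with $P$ $p$-completely étale over $P_0$. These are framed complete intersections. The log structure is trivial in case (1) and is the standard semistable one in case (2).

Étale realization identifies analytic $F$-crystals with crystalline $\mathbb Z_p$-local systems in the smooth case ([GR, Theorem A]; see also [BS2], [DLMS1]). It identifies analytic log $F$-crystals with semistable $\mathbb Z_p$-local systems in the semistable case [DLMS2]. Theorem A now gives (1) and (2).

If $R=O_K$, the $(p,f)$-completion of $P$, with the ideal $(f)$, is an object of the site that maps to $D$. It is a two-dimensional regular local ring, so vector bundles on its punctured spectrum are free. Hence $\mathcal E(D)$ is finite free.

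For (3), take $c=0$ and $P=R$. By [AB, Theorem 1.12], lattices in log-crystalline representations are equivalent to Wach modules in the sense of [AB]. By Lemma 7.1 these are our Wach modules, and Theorem A applies. ∎
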